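# A short proof of finite index rigidity for relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarovich, Rahamim and Sisto proved that a non-cyclic torsion-free group, hyperbolic relative to proper NRH subgroups of type F, has no isomorphic subgroups of different finite indices. Their main step is a lower bound on the complexity of a finite index subgroup that is linear in the index. We give a short, self-contained proof of this bound, by collapsing edges that are short in a visual metric and summing a geometric series. The argument needs neither torsion-freeness nor type F, so the rigidity theorems hold without these hypotheses.

## 1. Introduction

A group is *finite index rigid* if any two isomorphic subgroups of finite index have the same index. An infinite finitely generated group is *NRH* if it is not hyperbolic relative to any collection of proper subgroups.

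Throughout, $G$ is a finitely generated group, hyperbolic relative to a finite, possibly empty, family $\mathcal P$ of finitely generated proper subgroups. Put
$$\Omega=\bigsqcup_{P\in\mathcal P}G/P .$$
For $H\le G$ of finite index, the induced peripheral family $\mathcal P_H$ consists of the stabilizers $H_\omega$ of representatives $\omega$ of the $H$-orbits in $\Omega$. Thus $(H,\mathcal P_H)\cong(H',\mathcal P_{H'})$ means that there are an isomorphism $\theta\colon H\to H'$ and a bijection $\beta\colon\Omega\to\Omega$ with
$$\beta(h\omega)=\theta(h)\beta(\omega)\qquad(h\in H,\ \omega\in\Omega).\tag{1}$$

A *relative classifying space* for $(H,\mathcal P_H)$ is a simplicial $K(H,1)$ with disjoint subcomplexes that are classifying spaces for the members of $\mathcal P_H$ and realize their inclusions. The *complexity* $\mathrm C(H,\mathcal P_H)$ is the least number of simplices in such a space.

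### Previous results

Groups with infinitely many ends are finite index rigid (Sykiotis [Sy]), and so are non-elementary hyperbolic groups (Lazarovich [La]). The best result known to us for relatively hyperbolic groups is the following.

**Theorem** (Lazarovich–Rahamim–Sisto [LRS, Theorems 1.4, 1.5 and 1.1]). *Suppose that $G$ is torsion-free and that each member of $\mathcal P$ has type F.*

- **(I)** *If $G$ is one-ended, there is $\alpha>0$ such that $\mathrm C(H,\mathcal P_H)\ge\alpha[G:H]$ for all $H$ of finite index.*
- **(II)** *If $G\not\cong\mathbb Z$, then finite index subgroups with $(H,\mathcal P_H)\cong(H',\mathcal P_{H'})$ have the same index.*
- **(III)** *If $G\not\cong\mathbb Z$ and each member of $\mathcal P$ is NRH, then $G$ is finite index rigid.*

The difficulty lies in (I), whose proof extends the method of [La]. The bicombing of Mineyev [Mi] and Groves–Manning [GM] defines a weighted pattern of tracks on a classifying space. Its weight is bounded above by a minimal displacement argument. It is bounded below using the Čech cohomology of the Bowditch boundary [MW].

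We know of no other proof. Lazarovich–Krishna–Mj [LKM, Remark 7.2] recover rigidity for a class of residually finite hyperbolic groups, again with a bicombing and tracks. Gupta–Lazarovich [GL] settle the case of free-by-cyclic groups, relying on [LRS] for exponentially growing monodromy.

### What is new

Deleting the finite members of $\mathcal P$ preserves relative hyperbolicity and isomorphisms of pairs, and does not increase complexity. **We therefore assume that every member of $\mathcal P$ is infinite.**

All chains are oriented simplicial chains with rational coefficients. *Acyclic* means having the rational homology of a point.

**Definition.** Let $H\le G$ have finite index. An *$H$-model* is a simplicial complex $K$ with an action of $H$ that is free on vertices, together with pairwise disjoint subcomplexes $K_\omega$, $\omega\in\Omega$, such that:

- $hK_\omega=K_{h\omega}$ for all $h\in H$;
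- $K$ and all the $K_\omega$ are acyclic;
- only finitely many orbits of simplices lie outside $K_\Omega=\bigcup_\omega K_\omega$.

Let $T(K)$ be the number of $H$-orbits of triangles that are not in $K_\Omega$.

**Theorem A.** *If $G$ is one-ended, there is $\alpha>0$ such that $T(K)\ge\alpha[G:H]$ for every finite index subgroup $H$ and every $H$-model $K$.*

The universal cover of a finite relative classifying space is a model, so Theorem A implies (I). The next theorem contains (II) and (III).

**Theorem B.** *Suppose that $G$ is not virtually cyclic.*

1. *Finite index subgroups with $(H,\mathcal P_H)\cong(H',\mathcal P_{H'})$ have the same index.*
2. *If each member of $\mathcal P$ is NRH, then $G$ is finite index rigid.*

In both theorems $G$ may have torsion, and the peripheral subgroups need only be finitely generated.

Our main contribution is the proof of Theorem A. It uses only elementary properties of hyperbolic graphs and textbook homological algebra. It needs no bicombing with bounded defect, no tracks, no minimization, no boundary, and no existence theorem for finite classifying spaces. Theorem B is then deduced essentially as in [LRS].

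Here is the idea. Map the vertices of $K$ equivariantly to the cusped graph of $G$, and measure distances with a visual metric. Give each triangle of large diameter a weight equal to its shortest side. The total weight is bounded below, since otherwise collapsing these sides would kill a non-zero cohomology class. This holds for each of $[G:H]$ translates of the map. On the other hand, the weights of all the $G$-translates of one triangle are dominated by a fixed geometric series. So there must be many orbits of triangles.

The use of a compactly supported cohomology class as an obstruction comes from [La, LRS], which build on [BM, MW]. The geometric series is a discrete analogue of the area bound for hyperbolic triangles used by Gromov and Thurston for simplicial volume, and it replaces Mineyev's theorem.

## 2. Standard facts about the cusped graph

Nothing in this section is new. We include proofs for completeness.

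Choose a finite generating set of $G$ containing a generating set of each $P\in\mathcal P$. Each coset $\omega\in\Omega$ then has its own word metric $d_\omega$. The *cusped graph* $X$ of [GM] is obtained from the Cayley graph as follows. For $\omega\in\Omega$ and $x\in\omega$, put $(\omega,x,0)=x$ and add vertices $(\omega,x,j)$ for all integers $j\ge1$. Join $(\omega,x,j)$ to $(\omega,x,j+1)$ by a *vertical* edge. Join $(\omega,x,j)$ to $(\omega,y,j)$ if $0<d_\omega(x,y)\le2^j$.

Let $V$ be the vertex set of $X$, with the graph metric $d$. The *depth* of $(\omega,x,j)$ is $j$, which equals its distance from $G$. The graph $X$ is locally finite, and $G$ acts freely on $V$ with finitely many orbits at each depth.

Relative hyperbolicity means that $X$ is Gromov hyperbolic. Write $(x|y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$, and regard geodesics as sequences of vertices. Fix an integer $\delta\ge1$ with the following standard properties [BH, III.H.1].

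- **(H1)** Each side of a geodesic triangle lies within $\delta$ of the union of the other two.
- **(H2)** $(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta$. Equivalently,
$$d(x,z)+d(y,p)\le\max\{d(x,y)+d(z,p),\ d(y,z)+d(x,p)\}+2\delta .$$
- **(H3)** $(x|y)_p\le d(p,[x,y])\le(x|y)_p+\delta$ for every geodesic $[x,y]$.

For $S\subseteq V$, let $[S]\supseteq S$ be the union of all geodesics with both ends in $S$. For $j\geq 1$, let $V_\omega^j$ be the set of vertices $(\omega,x,i)$ with $i\ge j$.

**Lemma 1** (Groves–Manning). *If $j\ge3\delta$, then $[V_\omega^j]=V_\omega^j$.*

*Proof.* Let $\gamma$ be a geodesic with ends in $V_\omega^j$. From its ends, follow vertical geodesics of increasing depth until reaching equal or adjacent vertices. This gives a geodesic quadrilateral whose other three sides lie in $V_\omega^j$. By (H1), $\gamma$ has depth at least $j-2\delta>0$ throughout, so it stays in $V_\omega^1$. If it left $V_\omega^j$, the map $(\omega,x,i)\mapsto(\omega,x,\max\{i,j\})$ would shorten it. ∎

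Let $R$ be the Rips complex whose simplices are the non-empty subsets of $V$ of $d$-diameter at most $6\delta$. Let $R[S]$ be its full subcomplex on $[S]$.

**Lemma 2** (Rips). *$R[S]$ is contractible for every non-empty $S\subseteq V$.*

*Proof.* Fix $b\in S$. We show that the full subcomplex on any finite non-empty $F\subseteq[S]$ is null-homotopic in $R[S]$, by induction on $\sum_{u\in F}d(b,u)$. Let $x\in F$ be farthest from $b$. If $d(b,x)\le3\delta$, then $F$ is a simplex.

Otherwise choose $x'$ on a geodesic $[b,x]$ with $d(x,x')=3\delta$. The vertex $x$ lies on a geodesic $[s,s']$ with $s,s'\in S$. By (H1) for the triangle $b,s,x$, there is $y\in[S]$ with $d(x',y)\le\delta$. Then $d(b,y)<d(b,x)$. If $u\in F$ and $d(u,x)\le6\delta$, then (H2) gives
$$d(u,x')+d(b,x)\le\max\{d(u,x)+d(b,x'),\ d(u,b)+d(x,x')\}+2\delta\le d(b,x)+5\delta ,$$
so $d(u,y)\le6\delta$. Hence $\sigma\cup\{y\}$ is a simplex for every simplex $\sigma\subseteq F$ containing $x$. We may therefore move $x$ to $y$ by a homotopy in $R[S]$ and apply induction. ∎

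Put $R_\omega=R[V_\omega^{3\delta}]$. By Lemmas 1 and 2, these subcomplexes are disjoint and contractible, and $R=R[V]$ is contractible. A simplex outside $R_\Omega$ has a vertex of depth at most $6\delta$, so there are finitely many orbits of such simplices. Thus **$R$ is an $H$-model for every finite index subgroup $H$**.

**Lemma 3** (the visual metric, by Frink's chain argument). *Let $\lambda=2^{-1/(2\delta)}$. There is a metric $\rho$ on $V$ such that*
$$\tfrac12\lambda^{(x|y)_1}\le\rho(x,y)\le\lambda^{(x|y)_1}\qquad(x\ne y).$$

*Proof.* Put $q(x,y)=\lambda^{(x|y)_1}$ for $x\neq y$, and $q(x,x)=0$. By (H2), $q(x,z)\le\sqrt2\max\{q(x,y),q(y,z)\}$. Let $\rho(x,y)$ be the infimum of the sums $s=\sum_i q(x_i,x_{i+1})$ over all chains $x=x_0,\dots,x_k=y$.

It suffices to show that $q(x,y)\le2s$, which we do by induction on $k$. The case $k=0$ is trivial. Otherwise choose $i<k$ so that the subchains $x_0,\dots,x_i$ and $x_{i+1},\dots,x_k$ each have sum at most $s/2$. Then $q(x,x_i)$, $q(x_i,x_{i+1})$ and $q(x_{i+1},y)$ are all at most $s$. Hence $q(x,y)\le(\sqrt2)^2s$. ∎

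Note that $\rho$ is based at the vertex $1\in G$ and is not $G$-invariant.

## 3. Proof of Theorem A

In this section $G$ is one-ended.

### 3.1. A cocycle that vanishes on small simplices

Let $K$ be an $H$-model. Call a cochain on $K$ *compact* if it has finite support and vanishes on $K_\Omega$. Write $H_c^*(K,K_\Omega)$ for the cohomology of the complex of compact cochains.

Simplex stabilizers are finite and the coefficients are rational. Hence $C_*(K,K_\Omega)$ is a bounded complex of finitely generated projective $\mathbb QH$-modules. Taking the coefficient of $1\in H$ identifies its dual $\operatorname{Hom}_{\mathbb QH}(C_*(K,K_\Omega),\mathbb QH)$ with the complex of compact cochains (cf. [Br, VIII.7]).

Let $\Delta$ be the complex of all finite non-empty subsets of $V$. Any map $\varphi\colon K^0\to V$ on vertices induces a chain map $\varphi_*\colon C_*(K)\to C_*(\Delta)$. As usual, an oriented simplex with a repeated vertex is zero. Call $\Phi\colon K^0\to V$ *admissible* if it is $H$-equivariant and $\Phi(K_\omega^0)\subseteq V_\omega^{3\delta}$ for all $\omega$.

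**Lemma 4.** *There are $n\ge2$, $\varepsilon\in(0,1)$ and an $n$-cocycle $c$ on $\Delta$ with the following properties.*

*(a) The cocycle $c$ vanishes on every simplex of $\rho$-diameter at most $3\varepsilon$.*

*(b) For every finite index subgroup $H$, every $H$-model $K$, every admissible $\Phi$ and every $g\in G$, the cocycle $(g\Phi)^*c$ is not the coboundary of a compact cochain.*

*Proof. Step 1: $H_c^n(R,R_\Omega)\ne0$ for some $n\ge2$.*

Suppose that $H_c^*(R,R_\Omega)$ vanishes in all degrees. Then the $\mathbb QG$-dual of $C_*(R,R_\Omega)$ is an exact bounded complex of projectives, hence contractible. Dualizing again shows that $C_*(R,R_\Omega)$ is contractible. Thus $H_0(R_\Omega)\cong H_0(R)$, so $|\Omega|=1$. This is impossible, because the members of $\mathcal P$ are proper subgroups.

It remains to exclude degrees $0$ and $1$. We have $H_c^0=0$ because $R$ is connected and infinite. A compact $1$-cocycle is the coboundary of a function $u\colon V\to\mathbb Q$ that is constant on each $R_\omega$. Let $Y$ be the subgraph of $X$ spanned by the vertices of depth at most $3\delta$. It is connected and $G$ acts on it properly and cocompactly, so it has one end. The function $u$ changes across only finitely many edges. After subtracting a constant, it therefore vanishes at all but finitely many vertices of $Y$. Each $R_\omega$ contains infinitely many vertices of $Y$, so $u$ vanishes on $R_\Omega$. Every vertex lies in $Y$ or in $R_\Omega$, so $u$ is compact. Thus $H_c^1=0$.

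Fix a compact $n$-cocycle $c_0$ on $R$ that represents a non-zero class.

*Step 2: construction of $c$.*

There is a $G$-equivariant chain map $f\colon C_*(\Delta)\to C_*(R)$, equal to the identity on vertices, with $f(\sigma)\in C_*(R[\sigma])$ for every simplex $\sigma$. This is the acyclic carrier construction, by induction on dimension. For one oriented simplex $\sigma$ in each orbit, Lemma 2 gives $z\in C_*(R[\sigma])$ with $\partial z=f(\partial\sigma)$. Define $f(\sigma)$ to be the average of $\operatorname{sgn}(g|_\sigma)\,gz$ over the finite stabilizer of $\sigma$, and extend equivariantly. Put
$$c=c_0\circ f .$$

*Step 3: proof of (a).*

Choose $r\geq 0$ so that $c_0$ is supported in the $d$-ball of radius $r$ about $1$. If $c(\sigma)\ne0$, then a geodesic between two distinct vertices $x,y$ of $\sigma$ meets this ball. By (H3) and Lemma 3, $\rho(x,y)\ge\lambda^r/2$. So (a) holds with $\varepsilon=\lambda^r/7$.

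*Step 4: proof of (b).*

The $H$-equivariant chain map $F=f\circ\Phi_*\colon C_*(K)\to C_*(R)$ sends $C_*(K_\omega)$ into $C_*(R_\omega)$, by Lemma 1. It sends vertices to vertices, and $K,R,K_\omega,R_\omega$ are all acyclic. By the five lemma,
$$F\colon C_*(K,K_\Omega)\to C_*(R,R_\Omega)$$
induces an isomorphism on homology. Both sides are bounded complexes of projective $\mathbb QH$-modules, so this map is a chain homotopy equivalence over $\mathbb QH$ [Br, I.8]. Dualizing, we see that $F^*\colon H_c^n(R,R_\Omega)\to H_c^n(K,K_\Omega)$ is an isomorphism.

Since $f$ is $G$-equivariant, $(g\Phi)^*c=F^*(c_0\circ g)$. The class of $c_0\circ g$ is non-zero, because $g$ is an automorphism of $(R,R_\Omega)$. This proves (b). ∎

Fix $n,\varepsilon,c$ from now on. They do not depend on $H$ or $K$. Call a finite subset of $V$ *large* if its $\rho$-diameter exceeds $\varepsilon$. For $x,y,z\in V$, not necessarily distinct, define the *weight*
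$$w(x,y,z)=\begin{cases}\min\{\rho(x,y),\rho(y,z),\rho(x,z)\}&\text{if }\{x,y,z\}\text{ is large},\\ 0&\text{otherwise.}\end{cases}$$
For a triangle $\tau=\{v_0,v_1,v_2\}$ of $K$ and a map $\varphi\colon K^0\to V$, write $w(\varphi\tau)=w(\varphi v_0,\varphi v_1,\varphi v_2)$.

### 3.2. Collapsing short sides

**Lemma 5.** *Let $K$ be a model and $\varphi\colon K^0\to V$ any map. Suppose that only finitely many simplices of $K$ have large image, and that none of them is in $K_\Omega$. If*
$$\sum_{\tau\text{ a triangle of }K}w(\varphi\tau)\le\varepsilon ,$$
*then $\varphi^*c$ is the coboundary of a compact cochain.*

*Proof.* Give each edge $\{u,v\}$ the length $\rho(\varphi u,\varphi v)$. In each triangle with large image, mark one shortest side. The marked edges form a graph with vertex set $K^0$ and total length at most $\varepsilon$. Choose a root in each component of this graph, and let $\psi(v)$ be the image under $\varphi$ of the root of the component of $v$. Then $\rho(\varphi v,\psi v)\le\varepsilon$ for all $v$, and $\psi$ identifies the two ends of every marked edge.

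We claim that $\psi^*c=0$. Let $\sigma$ be an $n$-simplex. If $\varphi\sigma$ is large, then $\sigma$ contains a triangle with large image, because $n\ge2$. So $\sigma$ contains a marked edge, and $\psi_*\sigma=0$. If $\varphi\sigma$ is not large, then $\psi\sigma$ has $\rho$-diameter at most $3\varepsilon$, and $c(\psi_*\sigma)=0$ by Lemma 4(a).

Order $K^0$ totally. The usual prism operator
$$\Pi[v_0,\dots,v_k]=\sum_{i=0}^k(-1)^i[\psi v_0,\dots,\psi v_i,\varphi v_i,\dots,\varphi v_k]\qquad(v_0<\dots<v_k)$$
satisfies $\partial\Pi+\Pi\partial=\varphi_*-\psi_*$. Hence $\varphi^*c$ is the coboundary of $c\circ\Pi$. If $\sigma$ is an $(n-1)$-simplex whose image is not large, then $\varphi\sigma\cup\psi\sigma$ has $\rho$-diameter at most $3\varepsilon$, so $c(\Pi\sigma)=0$. Thus $c\circ\Pi$ is compact. ∎

### 3.3. The total weight of the translates of a triangle

Fix an integer $A\ge\max\{3\delta,\ \delta+\log_\lambda\varepsilon\}$. Since $(gx|gy)_1=(x|y)_{g^{-1}}$, Lemma 3 and (H3) give, for all $g\in G$ and every geodesic $[x,y]$,
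$$\rho(gx,gy)>\varepsilon\quad\Longrightarrow\quad d(g^{-1},[x,y])<A .\tag{2}$$

**Lemma 6.** *There is $M>0$ such that $\sum_{g\in G}w(gx,gy,gz)\le M$ for all $x,y,z\in V$.*

*Proof.* By symmetry, and at the cost of a factor $3$, it suffices to sum over those $g$ with $\rho(gx,gy)>\varepsilon$. Let $x=x_0,\dots,x_m=y$ be a geodesic, and define $t\colon V\to\mathbb R$ by
$$t(p)=(x|z)_p-(y|z)_p=\tfrac12\big(d(p,x)-d(p,y)\big)+\text{constant}.$$
This function is $1$-Lipschitz for $d$, and $t(x_i)=t(x)+i$.

For each $g$ in the sum, (2) shows that $p=g^{-1}$ is within $A$ of some $x_i$. Gromov products are non-negative, so
$$w(gx,gy,gz)\le\lambda^{\max\{(x|z)_p,\,(y|z)_p\}}\le\lambda^{|t(p)|}\le\lambda^{|t(x)+i|-A}.$$
Any ball of radius $A$ contains at most $N=\#\{g\in G:d(1,g)\le2A\}$ elements of $G$. The sum is therefore at most
$$N\lambda^{-A}\sum_{i\in\mathbb Z}\lambda^{|t(x)+i|}\le\frac{2N\lambda^{-A}}{1-\lambda}.\qquad∎$$

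### 3.4. Counting

*Proof of Theorem A.* Let $K$ be an $H$-model. Since $H$ acts freely on $K^0$ and the $K_\omega$ are disjoint, there is an $H$-equivariant map $\Phi\colon K^0\to V$ with $\Phi(K_\omega^0)\subseteq V_\omega^A$ for all $\omega$. It is admissible.

Fix $g\in G$. We check the two preliminary hypotheses of Lemma 5 for $\varphi=g\Phi$.

- By Lemma 1, geodesics between points of $V_\omega^A$ stay at distance at least $A$ from $G$. So by (2), no simplex of $K_\Omega$ has large image.
- For any simplex $\sigma$, (2) and local finiteness of $X$ show that $g\Phi(h\sigma)=gh\Phi(\sigma)$ is large for only finitely many $h\in H$. There are finitely many orbits outside $K_\Omega$, so only finitely many simplices have large image.

Let $\tau_1,\dots,\tau_{T(K)}$ represent the orbits of triangles outside $K_\Omega$. Lemmas 4(b) and 5 give
$$\varepsilon<\sum_{\tau}w(g\Phi\tau)\le\sum_{j=1}^{T(K)}\sum_{h\in H}w(gh\Phi\tau_j).$$
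Sum this over representatives $g$ of the cosets in $G/H$ and apply Lemma 6:
$$\varepsilon\,[G:H]\le\sum_{j=1}^{T(K)}\sum_{g\in G}w(g\Phi\tau_j)\le M\,T(K).$$
The theorem holds with $\alpha=\varepsilon/M$. ∎

## 4. Proof of Theorem B

These deductions follow [LRS, §8]. The first uses an idea of Reznikov [Re].

### Part 1

Since $G$ is not virtually cyclic, it has one end or infinitely many. As in [LRS], the second case is already known: a finitely generated group with infinitely many ends is finite index rigid (see [Sy]). Indeed, its first $\ell^2$-Betti number is finite and positive [BV], and passing to a finite index subgroup multiplies this number by the index [Lü, Theorem 6.54].

So let $G$ be one-ended. All subgroups in the rest of Part 1 have finite index. For $J\le G$, let $m(J)$ be the least value of $T(K)$ over all $J$-models $K$. It is defined because $R$ is a $J$-model. A $J$-model is also a $J'$-model for $J'\le J$, so $m(J')\le[J:J']\,m(J)$. Put
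$$\mu(H)=\inf_{J\le H}\frac{m(J)}{[H:J]} .$$
Replacing $J$ by $J\cap H$ does not increase $m(J)/[G:J]$. Hence the infimum defining $\mu(G)$ may be taken over $J\le H$, and
$$\mu(H)=[G:H]\,\mu(G).$$
By Theorem A, $0<\mu(G)<\infty$.

Now let $(\theta,\beta)$ satisfy (1). For each $J\le H$, relabelling by $\theta$ and $\beta$ identifies $J$-models with $\theta(J)$-models and preserves $T$. Thus $\mu(H)=\mu(H')$, and so $[G:H]=[G:H']$. ∎

### Part 2

We use the same published facts as [LRS]. None of them requires torsion-freeness or type F.

- **(F1)** Each stabilizer $G_\omega$ is undistorted in $G$, and $G_\omega\cap G_{\omega'}$ is finite for $\omega\ne\omega'$ [Os, Lemma 5.4 and Proposition 2.36].
- **(F2)** Being NRH is a quasi-isometry invariant of finitely generated groups [Dr].
- **(F3)** An undistorted NRH subgroup of $G$ lies in some $G_\omega$ [DS, Theorem 1.8], [BDM, Corollary 4.7].

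Let $\theta\colon H\to H'$ be an isomorphism between finite index subgroups, and let $\omega\in\Omega$. The group $H_\omega$ has finite index in $G_\omega$. By (F1) and (F2), it is NRH and undistorted in $H$. So $\theta(H_\omega)$ is NRH and undistorted in $H'$, hence in $G$. By (F3) it fixes a point $\beta(\omega)\in\Omega$. This point is unique by (F1), because $\theta(H_\omega)$ is infinite. Uniqueness gives $\beta(h\omega)=\theta(h)\beta(\omega)$.

The same construction for $\theta^{-1}$ gives a map $\beta'$. The infinite group $H_\omega\le\theta^{-1}(H'_{\beta(\omega)})$ fixes both $\omega$ and $\beta'\beta(\omega)$, so $\beta'\beta=\mathrm{id}$ by (F1). Symmetrically, $\beta\beta'=\mathrm{id}$. Thus $\beta$ is a bijection satisfying (1), and Part 1 gives $[G:H]=[G:H']$. ∎
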